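\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ri}{ri}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ach}{\mathcal{A}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\uv}{\underline{\theta}}
\newcommand{\ov}{\overline{\theta}}
\newcommand{\uu}{\underline{u}}
\newcommand{\dd}{\,\mathrm{d}}

\title{From Design to Disclosure, Exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
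Ali, Kleiner, and Zhang show that when a sender with hard evidence gains nothing from being identified, equilibria of the disclosure game approximate every information design payoff. This paper asks which payoffs they attain exactly. Under weaker assumptions than theirs, every payoff in the relative interior of the design set is the payoff of a pure-strategy equilibrium. This is best possible: in one game that satisfies their assumptions, all but two boundary points are missed. With finitely many actions, no continuity assumption is needed and the two sets coincide. In monopoly pricing, I find the equilibrium payoff set for every prior with a positive density. It is the whole surplus triangle, including the consumer-optimal vertex, whenever the optimal uniform prices form a null set.
\end{abstract}

\section{Introduction}

An information designer commits to an experiment before learning the state \citep{kg}. A party who holds evidence decides what to show after learning it \citep{grossman,milgrom}. The designer can send one type to two signals that pay differently. The party with evidence always takes the better of the two.

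\citet*{akz}, henceforth AKZ, show that this difference is small in markets where the receiver sets the terms of trade. They assume that the sender gains nothing from revealing her type, that each message has a worst-case type, and that the receiver's best responses satisfy a continuity condition. Their main theorem states that each payoff profile achievable by information design lies within $\e$ of an equilibrium payoff of the disclosure game, for every $\e>0$.

The theorem identifies the closure of the equilibrium payoff set. It does not say whether any given profile belongs to the set. One would like to remove both the $\e$ and the continuity condition, and conclude that the two sets are equal. This paper determines how much of that statement is true.

\begin{quote}
\textbf{Main Result.} \emph{Every payoff profile in the relative interior of the achievable set is exactly the payoff of a pure-strategy equilibrium of the disclosure game.}
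\end{quote}

This is Theorem~\ref{thm:main}. It holds for any atomless prior on a compact metric space, and it replaces AKZ's continuity condition by a weaker one. The new condition holds whenever theirs does, whenever there are finitely many actions, and for generic receivers whose payoffs are continuous in the action. A convex set lies in the closure of its relative interior, so AKZ's theorem follows.

The conclusion cannot be improved in general. I give a game that satisfies all of AKZ's assumptions and whose achievable set is a triangle. Its equilibrium payoffs are the interior of the triangle and just two boundary points, those of full revelation and full concealment. In two important classes of games, however, the boundary can be settled.

\paragraph{Finite Actions:} With finitely many actions, the equilibrium and achievable sets are equal, with no continuity condition (Theorem~\ref{thm:finite}). AKZ's first assumption can also be dropped. Equilibrium payoffs are then those of information design subject to an ex post participation constraint. Countably many actions are enough to break the equality.

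\paragraph{Monopoly Pricing:} Here the achievable set is the surplus triangle of \citet*{bbm}. AKZ give an example in which no equilibrium reaches its consumer-optimal vertex. Theorem~\ref{thm:monopoly} shows that this failure is exceptional. If the optimal uniform prices form a Lebesgue-null set, every point of the triangle is an equilibrium payoff. Otherwise the only points that can be lost lie on the edge where the seller earns his uniform-price profit, and I identify them.

\paragraph{Outline of Paper:} Section~\ref{sec:model} sets up the game, Section~\ref{sec:main} gives the general results, Section~\ref{sec:monopoly} treats monopoly pricing, and Section~\ref{sec:conclusion} concludes. Complete proofs and counterexamples are in the appendices.

\paragraph{Related Literature:} The model and the question come from AKZ. So does the observation that skeptical beliefs turn a partition into an equilibrium (Lemma~\ref{lem:eq}). The next closest paper is \citet{tz}, who study finitely many actions, a sender with state-independent preferences, and Borel messages. They show that a deterministic outcome is an equilibrium outcome if and only if it is obedient and gives each type her complete-information payoff or more. They also show that with an atomless prior some sender-optimal outcome is deterministic; see also \citet{zeng}. Theorem~\ref{thm:finite} carries this logic to state-dependent preferences, closed messages, and the whole payoff set. It does not carry over to infinitely many actions, where optimal signals can require randomization even under an atomless prior \citep{kcw}.

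The proof of Theorem~\ref{thm:main} combines two classical ideas. One is the purification theorem of \citet*{dww}. The other is to reach an interior point by guaranteeing enough in each direction, as in the approachability theorem of \citet{blackwell} and the folk theorem of \citet*{flm}. To verify my continuity assumption I use the value of persuasion under adverse tie-breaking, which \citet*{lrs} study for the sender's payoff.

In monopoly pricing, \citet*{alv} study consumer-optimal disclosure with interval messages, and AKZ show that such messages generally stay away from the consumer-optimal vertex. My construction is a discretized, non-overlapping version of a segmentation in \citet{bbm}, in which each segment has a mass point at its price and is proportional to the prior above it. Other work relates disclosure to commitment by changing the game, through a mediator \citep{wz} or sender-designed evidence \citep*{dfp}. I keep the game as it is.

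\section{Model}\label{sec:model}

A sender (she) learns her type $\theta$, which is drawn from an atomless Borel probability measure $F$ on a compact metric space $\Theta$. She sends a message $m$, which can be any closed subset of $\Theta$ that contains $\theta$. A receiver (he) sees $m$ and picks an action $a$ from a compact metric space $(A,d)$. Payoffs are $u=(u_S,u_R)$. For each $\theta$, $u_S$ is continuous in $a$ and $u_R$ is upper semicontinuous in $a$. Both are Borel and bounded in absolute value by some $M>0$.\footnote{AKZ take $\Theta\subseteq\R^n$ and a prior with a positive density. They leave boundedness and measurability implicit.}

For a belief $G\in\Delta(\Theta)$, write $u(a,G)=\int u(a,\theta)\dd G$. Let $a^*(G)$ be the non-empty compact set of the receiver's best responses, and let $U_R(G)$ be his maximal payoff. The \emph{complete-information payoff} of type $\theta$ is
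\[
\uu(\theta)=\min_{a\in a^*(\delta_\theta)}u_S(a,\theta).
\]

An \emph{equilibrium} consists of a possibly mixed sender strategy, an action $\tau(m)$ for each message, and a belief $\mu(m)$ for each message. Every type sends only messages that are optimal for her. For every $m$, the belief $\mu(m)$ is supported in $m$ and $\tau(m)\in a^*(\mu(m))$. Finally, $\mu$ is a regular conditional distribution of the type given the message.\footnote{Messages carry the Hausdorff metric. The maps $\tau$ and $\mu$ must be measurable on a set of messages of probability one. As in AKZ, no measurability is asked of them off the path.} Let $\Eq\subseteq\R^2$ be the set of ex ante equilibrium payoffs.

An equilibrium is \emph{partitional} if there are countably many pairwise disjoint messages $K_i$, each of positive probability and together covering almost all types, such that the types in $K_i$ send $K_i$ and all other types reveal themselves. The belief after $K_i$ is then $F(\cdot\mid K_i)$.

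\section{When Disclosure Attains Design Exactly}\label{sec:main}

\subsection{The Information Design Benchmark}

A \emph{segmentation} is a distribution $\sigma$ of beliefs with $\int G\dd\sigma(G)=F$. An \emph{outcome} is a joint distribution of a belief $G$ and an action $a$ such that the distribution of $G$ is a segmentation and $a\in a^*(G)$ almost surely. The type is then drawn from $G$. The outcome \emph{achieves} the payoff profile $\E[u(a,G)]$.

The set $\Ach$ of achievable profiles is convex. Each equilibrium induces an outcome, so $\Eq\subseteq\Ach$. Write $\ri\Ach$ for the relative interior of $\Ach$, and let
\[
S(\lambda)=\sup_{v\in\Ach}\lambda\cdot v,\qquad \lambda=(\lambda_S,\lambda_R)\in\R^2.
\]

\subsection{The Key Assumptions}

The first assumption is AKZ's. The second is their worst-case type assumption, except that the skeptical belief need not be a point mass.

\begin{assumption}\label{as:norents}
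If $\theta\in\supp G$ and $a\in a^*(G)$, then $u_S(a,\theta)\ge\uu(\theta)$.
\end{assumption}

\begin{assumption}\label{as:skeptic}
For each message $m$ there are a belief $G$ supported in $m$ and an action $a\in a^*(G)$ such that $u_S(a,\theta)\le\uu(\theta)$ for all $\theta\in m$.
\end{assumption}

AKZ's third assumption, which I call \emph{AKZ continuity}, has two parts.
\begin{enumerate}[label=(C\arabic*),noitemsep]
\item In the weak$^*$ topology, $U_R$ is continuous and $a^*$ is upper hemicontinuous.
\item For all $\e,\delta>0$ there is a measurable map $G\mapsto H\le(1+\e)G$ such that every best response to $H$ is within $\delta$ of a sender-best element of $a^*(G)$. There is also such a map for a sender-worst element.
\end{enumerate}
Part (C2) restricts ties at every belief. For instance, it rules out a receiver who is indifferent under complete information between actions that the sender ranks strictly. My replacement concerns only the value of the design problem.

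A \emph{list of moments} is a bounded Borel map $h:\Theta\to\R^N$, for some finite $N$. Two beliefs \emph{match on $h$} if they give $h$ the same expectation. Say that a number $c$ is \emph{secured in direction $\lambda$} if there are a finite segmentation $F=\sum_j\alpha_jG_j$ with all $\alpha_j>0$, a list of moments $h$, and numbers $c_j$ with $\sum_j\alpha_jc_j\ge c$, such that
\begin{equation}\label{eq:secure}
\text{if $H$ matches $G_j$ on $h$, then }\lambda\cdot u(a,H)\ge c_j\text{ for some }a\in a^*(H).
\end{equation}

\begin{assumption}\label{as:moments}
For every $\lambda\in\R^2$, every $c<S(\lambda)$ is secured in direction $\lambda$.
\end{assumption}

In words, a designer loses arbitrarily little if she can control only finitely many moments of each posterior.

\begin{proposition}\label{prop:suff}
Assumption~\ref{as:moments} holds in each of the following cases.
\begin{enumerate}[label=(\alph*),noitemsep]
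\item AKZ continuity holds.\footnote{This includes the variant in AKZ's Remark~1, which they use for insurance. There (C2) asks instead that each best response to $H$ give $H$-almost every type a payoff within $\delta$ of her payoff from the target action.}
\item $A$ is finite.
\item $u_R$ is continuous in $a$, and at each belief all best responses give the sender the same expected payoff.
\item $u_R=\tilde u_R+\alpha u_S$, where $\tilde u_R$ is continuous in $a$ and $\alpha\in\R$ lies outside a countable set determined by $\tilde u_R$, $u_S$, and $F$.
\end{enumerate}
\end{proposition}

Cases (b)--(d) require no continuity in the type. Case (d) shows that among receivers with payoffs continuous in the action, failures are a knife-edge. Almost any change in the weight that the receiver puts on the sender's welfare removes them.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{as:norents}, \ref{as:skeptic}, and \ref{as:moments} hold. Every profile in $\ri\Ach$ is the payoff of a partitional equilibrium. Hence
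\[
\ri\Ach\subseteq\Eq\subseteq\Ach.
\]
\end{theorem}

By Proposition~\ref{prop:suff}(a), the theorem applies wherever AKZ's does. The approximation in their theorem is thus needed only on the relative boundary. There it can be needed at nearly every point.

\begin{proposition}\label{prop:sharp}
There is a game that satisfies all of AKZ's assumptions, with $F$ uniform on $[0,1]$, in which $\Ach$ is a non-degenerate triangle and $\Eq$ consists of its interior and two of its vertices. These vertices are the payoffs of full revelation and full concealment. The third vertex is the sender's optimum.
\end{proposition}

\subsection{Proof Sketch}

The first lemma reduces the problem to finding a suitable partition.

\begin{lemma}\label{lem:eq}
Suppose Assumption~\ref{as:skeptic} holds. Let $(K_i)$ be countably many disjoint compact sets of positive probability that cover almost all types. Let $a_i\in a^*(F(\cdot\mid K_i))$ satisfy $u_S(a_i,\theta)\ge\uu(\theta)$ for all $\theta\in K_i$. Then there is a partitional equilibrium in which each $K_i$ is answered with $a_i$.
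\end{lemma}

Purification gives Borel sets with prescribed moments, but messages must be closed. Taking closures does not help, because the closures may overlap on a set of positive probability. The second lemma gets around this.

\begin{lemma}\label{lem:compact}
Let $h$ be a list of moments and $B$ a Borel set with $F(B)>0$. Up to a null set, $B$ is a union of countably many disjoint compact sets $K\subseteq B$ of positive probability such that $F(\cdot\mid K)$ has support $K$ and matches $F(\cdot\mid B)$ on $h$.
\end{lemma}

Now fix a target $v\in\ri\Ach$. I split the types into groups of probability $\eta,\ \eta(1-\eta),\ \eta(1-\eta)^2,\dots$, each of which resembles the whole population on a long list of moments. By Assumption~\ref{as:moments} and Lemma~\ref{lem:compact}, any one group can be cut into messages so that its average payoff overshoots $v$ in a direction of our choice. We cannot control that average exactly. We can, however, treat the groups in turn and use each to push against the error left by the earlier ones. For small $\eta$ the error stays bounded by a constant times the mass of the untreated types, so it vanishes in the limit.

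\subsection{Finite Actions}

With finitely many actions the boundary is attained too, and Assumption~\ref{as:norents} becomes optional.

\begin{theorem}\label{thm:finite}
Suppose $A$ is finite and Assumption~\ref{as:skeptic} holds. A profile belongs to $\Eq$ if and only if it is achieved by an outcome in which $u_S(a,\theta)\ge\uu(\theta)$ almost surely. Each such profile is the payoff of a partitional equilibrium. If Assumption~\ref{as:norents} also holds, then $\Eq=\Ach$.
\end{theorem}

AKZ illustrate the need for continuity with an example that has finitely many types and actions, and they remark that it extends to a continuum. By Theorem~\ref{thm:finite}, an extension with an atomless prior must have infinitely many actions. Appendix~\ref{app:fail} gives one with countably many. It also shows that with infinitely many actions, the participation constraint cannot stand in for Assumption~\ref{as:norents}.

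\section{Application: Monopoly Pricing}\label{sec:monopoly}

The sender is a buyer whose value has a positive density on $\Theta=[\uv,\ov]$, where $0\le\uv<\ov$. The receiver is a seller who posts a price $p\in[0,\ov]$. Payoffs are $u_S=(\theta-p)^+$ and $u_R=p\mathbf 1_{p\le\theta}$. Define
\[
D(p)=F([p,\ov]),\quad \pi^*=\max_p pD(p),\quad \overline w=\int\theta\dd F,\quad CS(p)=\int(\theta-p)^+\dd F.
\]
Let $P^*$ be the set of optimal uniform prices, and write $|\cdot|$ for Lebesgue measure. The achievable set is the triangle of \citet{bbm},
\[
\Ach=\{(s,\pi): s\ge0,\ \pi\ge\pi^*,\ s+\pi\le\overline w\}.
\]

\begin{theorem}\label{thm:monopoly}
In monopoly pricing, the following hold.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $|P^*|=0$, then $\Eq=\Ach$, and the consumer-optimal profile $(\overline w-\pi^*,\pi^*)$ is the payoff of a pure-strategy equilibrium.
\item If $|P^*|>0$, let $q$ be the lowest price with $|P^*\cap(q,\ov]|=0$. Then
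\[
\Eq=\Ach\setminus\{(s,\pi^*): s>CS(q)\text{ and }s\ne CS(p)\text{ for all }p\in P^*\}.
\]
\end{enumerate}
In particular, the consumer-optimal profile is an equilibrium payoff if and only if $|P^*|=0$ or $\uv\in P^*$.
\end{theorem}

Part (a) covers every prior with a unique monopoly price. For example, with uniform values on $[0,1]$, consumers can obtain exactly $1/4$, twice their surplus under uniform pricing. AKZ's example of non-attainment has a revenue curve that is flat on $[2,\infty)$. Apart from its unbounded support, it is an instance of part (b).

Here is the idea. To hold the seller to $\pi^*$, every price in $P^*$ must stay optimal after almost every message. This fixes the shape of each posterior on $P^*$. Away from $P^*$ there is slack, so I cut the types into intervals that shrink as they approach $P^*$. A message consists of one low type and one type from each interval above hers, together with any limit points. The low type has just enough weight for the seller to be willing to charge her value. Different messages use different types, apart from points of $P^*$, so almost no buyer can choose between two prices. This argument fails when $|P^*|>0$. Almost every message must then be sent by a positive share of types in $P^*$, and those types can shop among messages for the lowest price.

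\section{Conclusion}\label{sec:conclusion}

In AKZ's setting, disclosure reproduces information design exactly except on the relative boundary of the achievable set, and no more can be said under their assumptions. The whole boundary is attained when there are finitely many actions, and in monopoly pricing when the optimal uniform prices form a null set.

Two questions remain. I do not determine which boundary points are attained in AKZ's other applications, such as asset sales and insurance. And although Assumption~\ref{as:moments} cannot simply be dropped, I do not claim that it is necessary.

\appendix
\section*{Appendix}

Appendices~\ref{app:main} and \ref{app:finite} prove Theorems~\ref{thm:main} and \ref{thm:finite}. Appendix~\ref{app:suff} proves Proposition~\ref{prop:suff}, Appendix~\ref{app:monopoly} proves Theorem~\ref{thm:monopoly}, and Appendix~\ref{app:fail} contains the counterexamples.

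\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

I use the following consequence of Lyapunov's convexity theorem.

\begin{fact}[\citealp{dww}]\label{fact:dww}
Let $B$ be a Borel set, $h$ a list of moments, and $g_1,\dots,g_n\ge0$ Borel functions that sum to one on $B$. There is a Borel partition $(B_j)$ of $B$ with $\int_{B_j}h\dd F=\int_Bg_jh\dd F$ for every $j$.
\end{fact}

\subsection{Proof of Lemma~\ref{lem:eq}}

Let the receiver answer $K_i$ with belief $F(\cdot\mid K_i)$ and action $a_i$. Let him answer every other message with the belief and action from Assumption~\ref{as:skeptic}. Every message other than the $K_i$ then gives type $\theta$ at most $\uu(\theta)$. The message $\{\theta\}$ is not one of the $K_i$, and it gives her exactly $\uu(\theta)$. A type in $K_i$ cannot send any other $K_j$, so $K_i$ is optimal for her. For a type in no $K_i$, revealing is optimal. These types form a null set, so Bayes' rule holds.\qed

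\subsection{Proof of Lemma~\ref{lem:compact}}

Subtract a constant from $h$ so that $\int_Bh\dd F=0$. Call a Borel set $E$ \emph{balanced} if $\int_Eh\dd F=0$.

\medskip\noindent\textbf{Step 1:} If $E$ is balanced and $\e>0$, there are a compact $C$ and a balanced $E'$ with $E'\subseteq C\subseteq E$ and $F(E\setminus E')<\e$.\medskip

Write $\Sigma_E=\int_Ehh^\top\dd F$ and let $\mathcal V$ be the range of this matrix. Then $h\in\mathcal V$ almost everywhere on $E$, and $\Sigma_E$ is invertible on $\mathcal V$. Take compact sets $C_n\subseteq E$ with $F(E\setminus C_n)\to0$. The matrices $\Sigma_{C_n}$ map $\mathcal V$ into itself and converge to $\Sigma_E$. The vectors $e_n=\int_{C_n}h\dd F$ lie in $\mathcal V$ and converge to zero. So for large $n$ the equation $\Sigma_{C_n}z_n=e_n$ has a solution $z_n\in\mathcal V$, and $z_n\to0$. Define
\[
g_n=\frac{1-z_n\cdot h}{1+\sup_\Theta|z_n\cdot h|}.
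\]
For large $n$, $g_n$ takes values in $[0,1]$, and $g_n\to1$ uniformly. Moreover $\int_{C_n}g_nh\dd F=0$. Apply Fact~\ref{fact:dww} to $C_n$, the list $(1,h)$, and the weights $g_n$ and $1-g_n$. This gives a balanced $E'\subseteq C_n$ with $F(E')=\int_{C_n}g_n\dd F$, which tends to $F(E)$.

\medskip\noindent\textbf{Step 2:} Iterate.\medskip

Step 1 gives sets $B=E_0\supseteq C_1\supseteq E_1\supseteq C_2\supseteq\cdots$ with $C_n$ compact, $E_n$ balanced, and $F(E_{n-1}\setminus E_n)<2^{-n-1}F(B)$. The set $K=\bigcap_nC_n=\bigcap_nE_n$ is compact and balanced, and $F(K)\ge F(B)/2$. Replace $K$ by the support of $F(\cdot\mid K)$, which removes only a null set. The remainder $B\setminus K$ is balanced. If it is not null, repeat the argument on it. Each round removes at least half of the remaining mass.\qed

\subsection{Proof of the Theorem}

Fix $v\in\ri\Ach$. Let $\mathcal L$ be the linear space parallel to the affine hull of $\Ach$, and let $P$ be the orthogonal projection onto $\mathcal L$. If $\mathcal L=\{0\}$, apply Lemma~\ref{lem:eq} to the single message $\supp F$. Otherwise
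\[
\gamma:=\min\{S(\lambda)-\lambda\cdot v:\lambda\in\mathcal L,\ \|\lambda\|=1\}>0.
\]
Put $C=3M$, so that $\|y-v\|\le C$ for all $y\in[-M,M]^2$. Let $\Lambda$ be a finite set of unit vectors in $\mathcal L$ such that every unit vector in $\mathcal L$ is within $\gamma/(4C)$ of one of them.

\medskip\noindent\textbf{Step 1:} Representative sets.\medskip

For each $\lambda\in\Lambda$, Assumption~\ref{as:moments} secures $\lambda\cdot v+\gamma/2$. Let $(\alpha_j^\lambda,G_j^\lambda,c_j^\lambda)_j$ and $h^\lambda$ be the objects that do so, and include the constant $1$ in $h^\lambda$. Let $g_j^\lambda$ be a version of the density of $\alpha^\lambda_jG_j^\lambda$ with respect to $F$, chosen so that $g_j^\lambda\ge0$ and $\sum_jg_j^\lambda=1$ everywhere. Let $h$ be the list that collects the constant $1$ and all the functions $g_j^\lambda h^\lambda$.

Call a Borel set $B$ \emph{representative} if $F(B)>0$ and $F(\cdot\mid B)$ matches $F$ on $h$. Fix $\eta\in(0,1)$, to be chosen in Step 3. By Fact~\ref{fact:dww} with constant weights, a representative set splits into two representative sets of relative sizes $\eta$ and $1-\eta$. Starting from $\Theta$ and repeatedly splitting the second piece, we obtain disjoint representative sets $B_1,B_2,\dots$ with $F(B_n)=\eta(1-\eta)^{n-1}$.

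\medskip\noindent\textbf{Step 2:} Let $B$ be representative and $\lambda\in\Lambda$. Up to a null set, $B$ can be cut into disjoint compact sets $K$, each the support of $F(\cdot\mid K)$ and each assigned a best response to $F(\cdot\mid K)$, so that the average payoff $y$ on $B$ satisfies $\lambda\cdot(y-v)\ge\gamma/2$.\medskip

Drop the superscript on $\alpha_j,G_j,c_j,g_j$. Fact~\ref{fact:dww} partitions $B$ into sets $B^j$ with
\[
\int_{B^j}h^\lambda\dd F=\int_Bg_jh^\lambda\dd F=F(B)\,\alpha_j\int h^\lambda\dd G_j.
\]
The second equality holds because $B$ is representative. So $F(B^j)=\alpha_jF(B)$, and $F(\cdot\mid B^j)$ matches $G_j$ on $h^\lambda$. Lemma~\ref{lem:compact} cuts $B^j$ into compact sets $K$ with the same property. By \eqref{eq:secure}, each such $K$ has a best response $a$ with $\lambda\cdot u(a,F(\cdot\mid K))\ge c_j$. Averaging gives $\lambda\cdot y\ge\sum_j\alpha_jc_j\ge\lambda\cdot v+\gamma/2$.

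\medskip\noindent\textbf{Step 3:} Steering the error to zero.\medskip

Put $\kappa=\gamma/8$, and choose $\eta$ so small that $\eta C\le(1-\eta)\kappa$ and $\eta C^2\le2\kappa^2$. Set $z_0=0$. Given $z_{n-1}\in\mathcal L$, pick $\lambda_n\in\Lambda$ within $\gamma/(4C)$ of $z_{n-1}/\|z_{n-1}\|$, or pick any $\lambda_n\in\Lambda$ if $z_{n-1}=0$. Apply Step 2 to $B_n$ and $\lambda_n$, and call the resulting average payoff $y_n$. Define
\[
x_n=P(y_n-v),\qquad z_n=\frac{z_{n-1}-\eta x_n}{1-\eta}.
\]
We have $\|x_n\|\le C$ and $\lambda_n\cdot x_n\ge\gamma/2$. Hence $z_{n-1}\cdot x_n\ge\|z_{n-1}\|\gamma/4=2\kappa\|z_{n-1}\|$, and so
\[
(1-\eta)^2\|z_n\|^2\le\|z_{n-1}\|^2-4\eta\kappa\|z_{n-1}\|+\eta^2C^2.
\]
The right side is convex in $\|z_{n-1}\|$. By the choice of $\eta$, it is at most $(1-\eta)^2\kappa^2$ both when $\|z_{n-1}\|=0$ and when $\|z_{n-1}\|=\kappa$. By induction, $\|z_n\|\le\kappa$ for all $n$. Therefore
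\begin{equation}\label{eq:steer}
\sum_{k=1}^nF(B_k)\,x_k=-(1-\eta)^nz_n\longrightarrow0.
\end{equation}

\medskip\noindent\textbf{Step 4:} The equilibrium.\medskip

The compact sets obtained from all the $B_n$ are disjoint and cover almost all types. Each is the support of its own posterior, so Assumption~\ref{as:norents} gives the inequality required by Lemma~\ref{lem:eq}. That lemma yields a partitional equilibrium with payoff $y=\sum_nF(B_n)y_n$. By \eqref{eq:steer}, $P(y-v)=0$. Since $y\in\Eq\subseteq\Ach$, we also have $y-v\in\mathcal L$. Thus $y=v$.\qed

\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

In any equilibrium, type $\theta$ can obtain at least $\uu(\theta)$ by sending $\{\theta\}$. The induced outcome therefore satisfies the constraint.

Conversely, take an outcome that satisfies the constraint, and let $g_a(\theta)$ be the probability of action $a$ given type $\theta$. Let $N_a$ be the Borel set of types with $u_S(a,\theta)<\uu(\theta)$. For all $a,b\in A$,
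\[
\int g_a(\theta)\,[u_R(a,\theta)-u_R(b,\theta)]\dd F\ge0\qquad\text{and}\qquad\int_{N_a}g_a\dd F=0.
\]
Let $h$ list the constant $1$ and the functions $u_S(b,\cdot)$, $u_R(b,\cdot)$, and $\mathbf 1_{N_b}$ for all $b\in A$. Fact~\ref{fact:dww} gives a partition $(B_a)$ of $\Theta$ with $\int_{B_a}h\dd F=\int g_ah\dd F$. In particular $F(B_a\cap N_a)=0$.

For each $a$ with $F(B_a)>0$, apply Lemma~\ref{lem:compact} to $B_a\setminus N_a$, and assign action $a$ to every resulting set $K$. The posterior on $K$ matches the original distribution of types given $a$ on $h$. So $a$ is a best response, and both players' payoffs are preserved. Since $K\cap N_a=\emptyset$, Lemma~\ref{lem:eq} applies.

Finally, $\theta\in\supp G$ almost surely in any outcome. Under Assumption~\ref{as:norents}, every outcome thus satisfies the constraint.\qed

\section{Proof of Proposition~\ref{prop:suff}}\label{app:suff}

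For (b), take an outcome whose value in direction $\lambda$ exceeds $c$. Let $G_a$ be the distribution of types given action $a$, for each action of positive probability. Let $h$ list the functions $u_S(b,\cdot)$ and $u_R(b,\cdot)$ for $b\in A$. Then \eqref{eq:secure} holds with $c_a=\lambda\cdot u(a,G_a)$.

The other cases share a common step. A countable family $\mathcal H$ of bounded Borel functions generates the coarsest topology on $\Delta(\Theta)$ in which $G\mapsto\int h\dd G$ is continuous for all $h\in\mathcal H$. Call the game \emph{regular} if, for some such $\mathcal H$, the function $U_R$ is continuous and $a^*$ has a closed graph. Enlarging $\mathcal H$ preserves this property. Condition (C1) implies regularity: take $\mathcal H$ to be a countable dense set of continuous functions.

Suppose $g(a,\theta)$ is bounded, Borel, and continuous in $a$. Define
\[
\omega^g_\delta(\theta)=\sup\{|g(a,\theta)-g(b,\theta)|:d(a,b)<\delta\}.
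\]
This function is Borel and decreases to zero as $\delta\downarrow0$. Let $\mathcal H$ contain $\omega^g_{1/k}$ for all $k$, and $g(a,\cdot)$ for all $a$ in a countable dense subset of $A$. If $G_n\to G$, then comparison with a finite $1/k$-net from that subset gives
\[
\limsup_n\,\sup_a|g(a,G_n)-g(a,G)|\le2\int\omega^g_{1/k}\dd G\qquad\text{for all }k.
\]
Hence $g(a,G)$ is jointly continuous. Taking $g=u_R$ and applying the maximum theorem shows that the game is regular whenever $u_R$ is continuous in $a$. Taking $g=u_S$ shows that in a regular game we may assume $u_S(a,G)$ to be jointly continuous.

For a regular game, define the value of design under adverse tie-breaking by
\[
w_\lambda(G)=\min_{a\in a^*(G)}\lambda\cdot u(a,G),\qquad W(\lambda)=\sup_\sigma\int w_\lambda\dd\sigma,
\]
where $\sigma$ ranges over segmentations.

\begin{lemma}\label{lem:secure}
In a regular game, $w_\lambda$ is Borel, and every $c<W(\lambda)$ is secured in direction $\lambda$.
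\end{lemma}

\begin{proof}
Let $G_n\to G$ in the topology of $\mathcal H$, and let $a_n$ attain $w_\lambda(G_n)$. Along any subsequence on which $a_n\to a$, we have $a\in a^*(G)$ and
\[
w_\lambda(G_n)=\lambda_Su_S(a_n,G_n)+\lambda_RU_R(G_n)\to\lambda\cdot u(a,G)\ge w_\lambda(G).
\]
So $w_\lambda$ is lower semicontinuous.

The topology has a countable base $O_1=\Delta(\Theta),O_2,\dots$ of non-empty Borel sets, each defined by finitely many strict rational bounds on expectations of functions in $\mathcal H$. Let $c_j=\inf_{O_j}w_\lambda$ and $w^n(G)=\max\{c_j:j\le n,\ G\in O_j\}$. By lower semicontinuity $w^n\uparrow w_\lambda$, so $w_\lambda$ is Borel. By monotone convergence, there are $\sigma$ and $n$ with $\int w^n\dd\sigma>c$.

Assign each $G$ to the smallest $j\le n$ that attains $w^n(G)$. Let $\alpha_j$ be the $\sigma$-probability of the beliefs assigned to $j$. When $\alpha_j>0$, let $G_j$ be their average. Averaging preserves the strict bounds that define $O_j$, so $G_j\in O_j$. Let $h$ list the functions used to define $O_1,\dots,O_n$. Any $H$ that matches $G_j$ on $h$ lies in $O_j$, which gives \eqref{eq:secure}. Finally, $\sum_j\alpha_jG_j=F$ and $\sum_j\alpha_jc_j=\int w^n\dd\sigma>c$.
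\end{proof}

The game is regular in cases (a), (c), and (d), so it remains to show that $W\ge S$. In case (c) this is immediate.

\medskip\noindent\textbf{Case (a).} Fix $\lambda$ and an outcome with segmentation $\sigma$ and payoff $v$. Let $G\mapsto H(G)$ be the map from (C2) for the sender-best response if $\lambda_S\ge0$, and for the sender-worst response otherwise. Since $H(G)\le(1+\e)G$, the two beliefs give any function bounded by $M$ expectations that differ by at most $2\e M$. Hence, for every $a\in a^*(G)$,
\[
w_\lambda(H(G))\ge\lambda\cdot u(a,G)-\|\lambda\|_1\Big(2\e M+\int\omega^{u_S}_{2\delta}\dd G\Big).
\]
Under the variant in AKZ's Remark~1, the same bound holds with $\delta$ in place of the integral.

Following AKZ, form a segmentation that draws $H(G)$, with $G\sim\sigma$, with probability $1/(1+\e)$. With the remaining probability it draws the belief $[(1+\e)F-\int H(G)\dd\sigma]/\e$. This gives
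\[
W(\lambda)\ge\lambda\cdot v-\|\lambda\|_1\Big(4\e M+\int\omega^{u_S}_{2\delta}\dd F\Big).
\]
Let $\e,\delta\to0$.

\medskip\noindent\textbf{Case (d).} Index all objects by $\alpha$, and let $M$ bound $|u_S|$. Let $\alpha<\alpha'$, $a\in a^*_\alpha(G)$, and $a'\in a^*_{\alpha'}(G)$. Adding the two optimality conditions gives $u_S(a,G)\le u_S(a',G)$. The receiver's maximal payoffs at $G$ in the two games differ by at most $M(\alpha'-\alpha)$. So if $\lambda_S\ge0$ and $k=|\lambda_R|M$, then
\[
S_\alpha(\lambda)+k\alpha\le W_{\alpha'}(\lambda)+k\alpha'.
\]
The open intervals $(W_\alpha(\lambda)+k\alpha,\ S_\alpha(\lambda)+k\alpha)$ are therefore pairwise disjoint, and only countably many are non-empty. If $\lambda_S<0$, the same argument applies with $\alpha$ replaced by $-\alpha$ in the ordering and in the shifts. Thus, outside a countable set of $\alpha$, we have $W_\alpha(\lambda)\ge S_\alpha(\lambda)$ for all rational $\lambda$. Both sides are continuous in $\lambda$, so this holds for all $\lambda$.\qed

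\section{Proof of Theorem~\ref{thm:monopoly}}\label{app:monopoly}

For a finite measure $\nu$ on $\Theta$, write $R_\nu(p)=p\,\nu([p,\ov])$. I use one edge of the surplus triangle.

\begin{fact}[\citealp{bbm}]\label{fact:bbm}
Let $F'\in\Delta(\Theta)$ and $\max_pR_{F'}(p)\le\pi\le\int\theta\dd F'$. Some segmentation of $F'$, with an optimal price in each segment, yields profit $\pi$ and zero consumer surplus.\footnote{This also follows from their theorem for finitely many values. Approximate $F'$ by finitely supported priors, and take a weak limit of the zero-surplus, minimal-profit distributions of (segment, price) pairs. Optimal profit is weak$^*$ continuous \citep{yang} and revenue is jointly upper semicontinuous, so the pairs with an optimal price and zero surplus form a closed set. The limit thus gives the lowest $\pi$. Mixing it with full revelation gives the rest.}
\end{fact}

\subsection{From Families of Segments to Equilibria}

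A \emph{family at level $r$} consists of a number $T\in(0,1]$, a Borel map $t\mapsto(\nu_t,p_t)$ from $(0,T)$ to non-zero finite measures and prices, a closed null set $Y\subseteq\Theta$, and a number $q_0\ge\uv$. Writing $m_t=\supp\nu_t$, these must satisfy:
\begin{enumerate}[label=(F\arabic*),noitemsep]
\item $\int_0^T\nu_t\dd t=F$;
\item $R_{\nu_t}(p_t)=\max_pR_{\nu_t}(p)=r$ and $p_t\ge q_0$;
\item the sets $E_t=m_t\setminus(Y\cup[0,q_0])$ are pairwise disjoint, and $\max m_t\in E_t$.
\end{enumerate}
For $\beta\in[0,T]$, define
\[
s(\beta)=\int_0^\beta\!\!\int(\theta-p_t)^+\dd\nu_t\dd t,\qquad F_\beta=\int_\beta^T\nu_t\dd t.
\]
The function $s$ is continuous with $s(0)=0$. By (F2), $\max_pR_{F_\beta}(p)\le(T-\beta)r$.

\begin{lemma}\label{lem:family}
For any family at level $r$, any $\beta\in[0,T]$, and any $\pi$ with $\max_pR_{F_\beta}(p)\le\pi\le\int\theta\dd F_\beta$, we have $(s(\beta),\beta r+\pi)\in\Eq$. If $\beta=T$ and $q_0=\uv$, the equilibrium can be taken in pure strategies.
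\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:bbm} to $F_\beta$, after normalizing and then rescaling. This gives a finite measure $\sigma$ on beliefs with $\int G\dd\sigma=F_\beta$, total profit $\pi$, and zero consumer surplus. If $\beta=T$, set $\sigma=0$. Since $F_\beta(\{0\})=0$, almost every $G$ earns positive profit. Its price is therefore $\max\supp G$, and $G$ has an atom there. Define a joint distribution of types and messages by
\[
\Pi=\int_0^\beta\nu_t\otimes\delta_{m_t}\dd t+\int G\otimes\delta_{\supp G}\dd\sigma(G).
\]
By (F1), its marginal on types is $F$.

Let $m_0=Y\cup\{\uv\}$ and $E=\bigcup_{0<t<\beta}E_t$. By (F3), the Borel set $\{(t,\theta):\theta\in E_t\}$ projects injectively onto the types. By the Lusin--Souslin theorem, $E$ is Borel and the index $t$ is a Borel function of $\theta\in E$. Also by (F3), the messages $m_t$ differ from each other and from $m_0$, and $F_\beta(E)=0$. So almost every $G$ gives zero mass to $E\cup m_0$. Because $G$ has an atom at the top of its support, that support is neither $m_0$ nor any $m_t$ with $t<\beta$.

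\emph{The seller.} After $m_t$ with $0<t<\beta$, he believes $\nu_t$, normalized, and charges $p_t$. After $m_0$, he believes $\delta_{\uv}$ and charges $\uv$. After any other message $m$, he charges $\max m$. For $\Pi$-almost every such $m$, the conditional distribution of types is an average of beliefs that have support $m$ and for which $\max m$ is optimal. Let this be his belief, and let him believe $\delta_{\max m}$ at all remaining messages. His price is optimal in every case.

\emph{The buyer.} Types in the null set $m_0$ send $m_0$, which brings the lowest price ever charged. A type in $E_t$ with $t<\beta$ sends $m_t$. No other message available to her leaves any surplus. Every other type gets zero from each available message, because if she lies in some $m_t$ with $0<t<\beta$, then $\theta\le q_0\le p_t$. Let these types follow the conditional distribution of messages under $\Pi$, and reveal themselves on the null set where that distribution is not feasible.

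These strategies generate $\Pi$, so Bayes' rule holds and the payoffs are as stated. If $\beta=T$ and $q_0=\uv$, the last group of types is null, and all of them can reveal themselves.
\end{proof}

\subsection{Constructing the Families}

Fix $r\ge\pi^*$ and let $Z=\{p\in\Theta:pD(p)=r\}$. This set is empty if $r>\pi^*$, and it equals $P^*$ if $r=\pi^*$. It is closed and contains neither $0$ nor $\ov$. Off $Z$ we have $pD(p)<r$, and $D$ is continuous. So $\Theta\setminus Z$ is a union of countably many non-degenerate intervals $J=[c,d]$ with disjoint interiors, such that each compact subset of $\Theta\setminus Z$ meets finitely many of them and
\begin{equation}\label{eq:fine}
d\,D(c)<r.
\end{equation}
For $t\in[0,1]$, let $x_J(t)\in J$ solve $F([c,x_J(t)])=tF(J)$.

Let $y$ be a point of $Z$ or an endpoint of an interval, and suppose that $Z\cap[y,\ov]$ is null. For $t\in(0,1)$, define a discrete copy of the prior above $y$:
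\[
\zeta_t^y=\sum_{J\subseteq[y,\ov]}F(J)\,\delta_{x_J(t)}.
\]
It has mass $D(y)$, and its integral over $t$ is the restriction of $F$ to $[y,\ov]$. Its support consists of its atoms and points of $Z\cap[y,\ov]$. Moreover,
\begin{equation}\label{eq:tail}
R_{\zeta^y_t}(p)\le r\qquad\text{for all }p\ge y.
\end{equation}
Indeed, demand at $p\in Z$ is $D(p)$. At $p\in[c,d]$ it is at most $D(c)$, so \eqref{eq:fine} applies.

\medskip\noindent\textbf{Step 1:} If $Z$ is null, then $\Eq$ contains every $(s,\pi)$ with $s\ge0$, $\pi\ge r$, and $s+\pi\le\overline w$.\medskip

Let $J_k=[c_k,d_k]$, for $k=1,2,\dots$, be the intervals to the left of $Z$ in increasing order. If $Z$ is empty, these are all the intervals, and there are finitely many. If $\uv\in Z$, there are none. For $x\in J_k$, put
\[
b_k(x)=\frac rx-D(d_k),
\]
with $b_k(0)=\infty$. By \eqref{eq:fine}, $b_k(x)>D(c_k)-D(d_k)=F(J_k)$. Starting from $t_0=0$, define
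\[
L_k=[x_{J_k}(t_{k-1}),d_k],\qquad t_k=t_{k-1}+\int_{L_k}\frac{\mathrm dF}{b_k}.
\]
Since $F(L_k)=(1-t_{k-1})F(J_k)$, induction gives $t_{k-1}<t_k<1$.

For $t>0$ in $[t_{k-1},t_k)$, let $p_t\in L_k$ solve $\int_{\min L_k}^{p_t}\mathrm dF/b_k=t-t_{k-1}$, and set
\[
\nu_t=b_k(p_t)\,\delta_{p_t}+\zeta_t^{d_k}.
\]
Let $t^*=\sup_kt_k$, which is zero if there are no intervals $J_k$. If $Z$ is empty, put $T=t^*$. Otherwise put $T=1$, and for $t>0$ in $[t^*,1)$ set $p_t=\min Z$ and $\nu_t=\zeta_t^{\min Z}$. Take $Y=Z$ and $q_0=\uv$.

\emph{Condition (F1).} The measure $\nu_t$ has the atom $x_{J_k}(t)$ from its discrete copy exactly when $t<t_{k-1}$. These atoms integrate to $F$ on $J_k\setminus L_k$. By a change of variables, the atoms $b_k(p_t)\delta_{p_t}$ for $t\in[t_{k-1},t_k)$ integrate to $F$ on $L_k$. Each interval to the right of $\min Z$ contributes an atom to every $\nu_t$ with $t\in(0,1)$, and these atoms integrate to $F$ on that interval.

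\emph{Condition (F2).} The measure $\nu_t$ has mass $r/p_t$, all of it at or above $p_t$. So revenue is $r$ at $p_t$ and smaller at lower prices. If $t\in[t_{k-1},t_k)$, revenue on $(p_t,d_k]$ is at most $d_kD(d_k)\le r$. All remaining prices are covered by \eqref{eq:tail}.

\emph{Condition (F3).} The maps $t\mapsto x_J(t)$ are injective, and so is $t\mapsto p_t$ on each $[t_{k-1},t_k)$. Within $J_k$, the two kinds of atoms lie in $J_k\setminus L_k$ and in $L_k$, respectively. Hence no type is an atom of two different $\nu_t$. Every atom is interior to its interval, and every other point of $m_t$ lies in $Z$. The top of $m_t$ is an atom, because it lies in the interval that contains $\ov$.

So this is a family at level $r$. All types in $m_t$ buy at $p_t$, which gives
\[
s(\beta)+\beta r+\int\theta\dd F_\beta=\overline w,\qquad s(T)=\overline w-Tr\ge\overline w-r.
\]
Given $s\in[0,\overline w-r]$, choose $\beta$ with $s(\beta)=s$. Lemma~\ref{lem:family} supports every profit from $\beta r+\max_pR_{F_\beta}(p)$ up to $\overline w-s$. The lower end is at most $Tr\le r$. This proves Step 1.

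Every $r>\pi^*$ has $Z=\emptyset$. So for every prior, $\Eq$ contains all points of $\Ach$ with $\pi>\pi^*$. If $|P^*|=0$, we may take $r=\pi^*$, and $\beta=T=1$ gives the consumer-optimal profile in pure strategies. This proves part (a).

\medskip\noindent\textbf{Step 2:} If $|P^*|>0$, then $(s,\pi^*)\in\Eq$ whenever $0\le s\le CS(q)$ or $s=CS(p)$ for some $p\in P^*$.\medskip

Note that $q\in P^*$, since $P^*$ is closed. Take $r=\pi^*$, $T=1$, $Y=P^*\cap[q,\ov]$, and $q_0=p_t=q$. Let $\nu_t$ be $\zeta_t^q$ plus the restriction of $F$ to $[\uv,q]$. Conditions (F1) and (F3) hold as before. Revenue at $p\le q$ is $pD(p)$, so (F2) follows from \eqref{eq:tail}. Here $\max_pR_{F_\beta}(p)=(1-\beta)\pi^*$ and $s(1)=CS(q)$. Lemma~\ref{lem:family} therefore covers all $s\in[0,CS(q)]$.

For $p\in P^*$, let every type send $\Theta$ and let the seller answer with $p$. Let him answer any other $m$ with belief $\delta_{\max m}$ and price $\max m$. This equilibrium has payoff $(CS(p),\pi^*)$.

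\subsection{No Other Payoff Is Supported}

Suppose $|P^*|>0$, and fix an equilibrium with profit $\pi^*$. Let $R(m)$ be the seller's payoff after $m$. It is positive almost surely, because $F(\{0\})=0$. Let $Q\subseteq P^*$ be the support of Lebesgue measure restricted to $P^*$, so that $q=\max Q$.

Charging a fixed $p\in Q$ after every message earns $\pi^*$. So $p$ is optimal after almost every message. Apply this to a countable dense subset of $Q$ and use the upper semicontinuity of revenue. For almost every $m$,
\[
\mu(m)([p,\ov])=R(m)/p\qquad\text{for all }p\in Q.
\]
Thus $\mu(m)([c,d))=R(m)\int_c^dp^{-2}\dd p$ for all $c<d$ in $Q$. Applying this to $[c,d)$ and to each gap of $Q$ inside it, and subtracting, we obtain
\[
\mu(m)(Q\cap[c,d))\ge R(m)\int_{Q\cap[c,d]}p^{-2}\dd p.
\]
It follows that $\mu(m)(Q\cap I)>0$ for every open interval $I$ that meets $Q$. In particular $Q\subseteq m$.

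Restrict attention to a probability-one set of messages $m$ that have these properties and are optimal for $\mu(m)$-almost every type. Suppose two of them satisfy $\tau(m)<q$ and $\tau(m)<\tau(m')$. Every type in $Q\cap(\tau(m),q)$ can send $m$ and strictly prefers it to $m'$. Yet $\mu(m')$ gives these types positive probability, a contradiction.

So either all prices are at least $q$, or all prices are equal. In the first case consumer surplus is at most $CS(q)$. In the second case the common price $p$ earns $\pi^*$, so $p\in P^*$ and consumer surplus is $CS(p)$. Together with Steps 1 and 2 and the inclusion $\Eq\subseteq\Ach$, this proves part (b).

Finally, for $p\in P^*$ we have $CS(p)=\overline w-\pi^*-\int_{\theta<p}\theta\dd F$. This equals $\overline w-\pi^*$ if and only if $p=\uv$. Since $q>\uv$, the last claim of the theorem follows.\qed

\section{The Limits of the General Results}\label{app:fail}

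In this appendix $F$ is uniform on $\Theta=[0,1]$, and beliefs are identified with their distribution functions. Let $G_1(t)=t^2$ and $G_2(t)=2t-t^2$. Both have full support, and $F=(G_1+G_2)/2$. A belief with full support can follow only the message $\Theta$.

\subsection{Proof of Proposition~\ref{prop:sharp}}

Let $A=\Delta([0,1])$. The $L^2$ distance $\|\cdot\|$ between distribution functions metrizes its weak$^*$ topology. Define
\[
V(a)=\int_0^1a(t)(1-a(t))\dd t,\quad\Gamma(a)=\|a-F\|^2,\quad\chi(a)=1-\|a-G_1\|\,\|a-G_2\|.
\]
Then $V(a)\ge0$, with equality only at point masses. Also $0<\chi(a)\le1$, with $\chi(a)=1$ only at $G_1$ and $G_2$. The payoffs are
\[
u_R(a,\theta)=-\int_0^1(a(t)-\mathbf 1_{\theta\le t})^2\dd t,\qquad u_S(a,\theta)=V(a)+\chi(a)\min\{V(a),4\Gamma(a)\}.
\]
Both are jointly continuous. Since $u_R(a,G)=-\|a-G\|^2-V(G)$, the unique best response to $G$ is $a=G$. So AKZ continuity holds, with $H=G$. The sender gets zero from a point mass and a positive payoff from any other action. Hence Assumption~\ref{as:norents} holds, and every type in a message is a worst-case type.

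For a segmentation, let $x=\E[V(G)]$ and $y=\E[\chi(G)\min\{V(G),4\Gamma(G)\}]$. The payoffs are $(x+y,-x)$. Because $\E[G(t)]=t$, we have $\E[V(G)]+\E[\Gamma(G)]=V(F)=1/6$. Therefore
\[
0\le y\le\min\{x,\ 4(1/6-x)\}.
\]
This is a triangle with vertices $(0,0)$, $(1/6,0)$, and $(2/15,2/15)$. The first two come from full revelation and full concealment. The third comes from the segmentation into $G_1$ and $G_2$, because $V(G_i)=2/15=4\Gamma(G_i)$. By convexity, $\Ach$ is the image of this triangle under $(x,y)\mapsto(x+y,-x)$, and the third vertex is the sender's optimum.

Theorem~\ref{thm:main} puts the interior of $\Ach$ in $\Eq$. Full revelation and full concealment are equilibria, with point-mass beliefs off the path. Now consider any equilibrium with payoff on the boundary.
\begin{itemize}[noitemsep]
\item If $y=0$, almost every belief is a point mass or $F$.
\item If $y=x$, almost every belief is a point mass, $G_1$, or $G_2$.
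\item If $y=4(1/6-x)$, almost every belief is $F$, $G_1$, or $G_2$.
\end{itemize}
If almost every belief is a point mass, the payoff is that of full revelation. Otherwise the message $\Theta$ is followed by a belief with full support, and it gives every type a positive payoff. No type then sends a message that leads to a point mass. So almost every type sends $\Theta$, and the payoff is that of full concealment.\qed

\subsection{What If an Assumption Fails?}

\begin{example}[Countably many actions, Assumption~\ref{as:moments} fails]
Let $A=\{0,2\}\cup\{\pm1/k:k\ge1\}$ and $u_S(a,\theta)=\mathbf 1_{a=2}$. Let
\[
u_R(0,\theta)=u_R(2,\theta)=0,\qquad u_R(\pm1/k,\theta)=\pm\frac1k\Big(\theta^k-\frac2{k+2}\Big).
\]
Payoffs are jointly continuous, so (C1) holds. Action $2$ is optimal if and only if the belief has the same moments as $G_1$, that is, equals $G_1$. Thus $\uu=0$, and Assumptions~\ref{as:norents} and \ref{as:skeptic} hold. The segmentation into $G_1$ and $G_2$ gives the sender $1/2$.

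In equilibrium, action $2$ can follow only the message $\Theta$. If it did, every type would send $\Theta$, and the belief would be $F\ne G_1$. So the sender gets zero in every equilibrium.
\end{example}

\begin{example}[Infinitely many actions, Assumption~\ref{as:norents} fails]
Keep the receiver from the proof of Proposition~\ref{prop:sharp}, and let
\[
u_S(a,\theta)=-V(a)\,\|a-G_1\|\,\|a-G_2\|.
\]
Then $\uu=0$, and Assumption~\ref{as:skeptic} and AKZ continuity hold. The segmentation into $G_1$ and $G_2$ satisfies the participation constraint of Theorem~\ref{thm:finite} and gives the receiver $-2/15$.

In equilibrium every type gets at least zero, so almost every belief is a point mass, $G_1$, or $G_2$. A belief $G_i$ can follow only the message $\Theta$. The probability $\beta$ of that message then satisfies $\beta G_i\le F$ as measures, so $\beta\le1/2$. The receiver therefore gets at least $-1/15$ in every equilibrium.
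\end{example}

\end{document}
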